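\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Mer}{Mer}

\begin{document}

\begin{abstract}
We show that if a connected, real analytic generic submanifold of finite type embeds transversally into a real algebraic one near some point, then it does so, with the same target dimension, near every point outside a thin set. In the equidimensional case, no finitely nondegenerate point is exceptional. We also give strictly convex examples showing that exceptional points occur in positive codimension, and that embeddability into strictly pseudoconvex algebraic hypersurfaces does not propagate. This answers a question of Forstneri\v c.
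\end{abstract}

\title[On the propagation of embeddability into algebraic manifolds]{On the propagation of holomorphic embeddability into real algebraic CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 2004, Forstneri\v c \cite{Fo04} proved that most germs of real analytic generic submanifolds, in the sense of Baire category, have no transversal holomorphic embedding into a real algebraic submanifold of the same codimension. He ended his paper by asking (Problem 2.5) whether embeddability into such algebraic models \emph{propagates} in a suitable class of real analytic, for instance strictly pseudoconvex, CR manifolds. In other words, does an embedding near one point force the existence of embeddings near other points? The question was prompted by the work of Ji, who had obtained such a result in the equidimensional case for strictly pseudoconvex hypersurfaces of maximal Cartan--Chern--Moser rank (see \cite{Ji02} and the account in \cite{Fo04}). Later, Shafikov and Verma \cite{SV07} showed that a local mapping of a minimal hypersurface into a \emph{compact, strictly pseudoconvex} algebraic hypersurface continues along CR curves. Ebenfelt and Son \cite{ES12}, and independently Huang and Zaitsev \cite{HZ13}, turned continuation into a source of obstructions: a hypothetical embedding is carried to a distant point, where the local geometry rules it out. In this paper, we shall answer Forstneri\v c's question, and adapt that idea in an application (Theorem \ref{HJY}). We assume neither compactness nor pseudoconvexity of the model, and we allow any CR codimension and any target dimension.

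Nonalgebraizable CR manifolds have been constructed in \cite{E96,HJY01,GM04,GK24}, among other papers. Obstructions to embeddability into hyperquadrics were found by Zaitsev \cite{Z08} and by Kossovskiy and Xiao \cite{KX18}. We refer to these papers for further history.

Recall that a real submanifold is \emph{real algebraic} if it lies in a real algebraic set of the same dimension. Let $M\subset\bC^m$ be a real analytic generic submanifold of codimension $d\geq 1$. Following \cite{Fo04}, we say that $M$ is \emph{embeddable in $\bC^N$ at $p\in M$} if there are a real algebraic generic submanifold $M'\subset\bC^N$ of codimension $d$ and a germ of a holomorphic embedding $H\colon(\bC^m,p)\to\bC^N$ that sends $M$ into $M'$ and is transversal to $M'$. Transversality means that $\rho'\circ H$ is a defining function for $M$ when $\rho'$ is one for $M'$. We say that $M$ is \emph{embeddable} at $p$ if this holds for some $N$, and \emph{algebraizable} at $p$ if it holds for $N=m$. Our first main result is the following.

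\begin{theorem}\label{Main}
Let $M\subset\bC^m$ be a connected, real analytic generic submanifold that is of finite type at all points. If $M$ is embeddable in $\bC^N$ at one point, then the set of points at which $M$ is not embeddable in $\bC^N$ is closed and is locally contained in a proper real analytic subset of $M$.
\end{theorem}

Finite type is meant in the sense of Kohn and Bloom--Graham, so the theorem applies to every connected, strictly pseudoconvex, real analytic hypersurface. One might hope that the exceptional set is empty for such hypersurfaces, or that a strictly pseudoconvex model at one point yields strictly pseudoconvex models at most other points. Our second main result shows that both statements fail, even for small perturbations of the sphere.

\begin{theorem}\label{Counter}
Let $m\geq2$, write $Z=(z_1,\dots,z_m)$, and let $\epsilon>0$ be sufficiently small. Consider the compact, strictly convex, real analytic hypersurfaces in $\{|Z|<2\}$ given by
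\begin{align*}
M_1&:\quad |Z|^2+\epsilon\,\frac{\im e^{z_1}}{\im z_1}=1,\\
M_2&:\quad |Z|^2+\epsilon\left(4|e^{z_1}|^2-|e^{z_1}|^4\right)=1.
\end{align*}
\begin{enumerate}
\item[(a)] $M_1$ is embeddable in $\bC^{m+1}$ at each point where $\im z_1\neq0$. At the points where $\im z_1=0$, it is not embeddable in $\bC^N$ for any $N$.
\item[(b)] Near each point where $\re z_1<0$, $M_2$ embeds into a strictly pseudoconvex, real algebraic hypersurface in $\bC^{m+1}$. Near the points where $\re z_1>1/2$, every holomorphic mapping of $M_2$ into a strictly pseudoconvex, real algebraic hypersurface of any dimension is constant.
\end{enumerate}
\end{theorem}

In the equidimensional case more is true. To state the result, let $\rho=(\rho_1,\dots,\rho_d)$ be a defining function for $M$ near $p$ and $X_1,\dots,X_n$, with $n=m-d$, a basis of the CR vector fields. Then $M$ is \emph{finitely nondegenerate} at $p$ if the vectors
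\begin{equation}\label{fnd}
X^\beta\rho_{j,Z},\qquad \beta\in\mathbb N^n,\quad j=1,\dots,d,
\end{equation}
span $\bC^m$ at $p$, where $\rho_{j,Z}$ is the holomorphic gradient of $\rho_j$. This holds, for example, at the Levi nondegenerate points of a hypersurface.

\begin{theorem}\label{Equi}
Let $M$ be as in Theorem \ref{Main}. If $M$ is algebraizable at one point, then it is algebraizable at every point at which it is finitely nondegenerate.
\end{theorem}

Thus the rank condition in Ji's theorem can be dropped, and a single finitely nondegenerate point can obstruct algebraizability on all of $M$. Theorem \ref{Counter}(a) shows that Theorem \ref{Equi} does not extend to $N=m+1$. In Section \ref{Remarks}, we shall see that finite nondegeneracy cannot be omitted.

Propagation also allows us to decide embeddability by a computation at one convenient point. Huang, Ji and Yau \cite{HJY01} proved that the first hypersurface in the next theorem is not algebraizable. Zaitsev \cite[Section 1]{Z08} noted that it was open whether the known nonalgebraizable examples embed into algebraic hypersurfaces of higher dimension.

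\begin{theorem}\label{HJY}
Neither of the hypersurfaces $\im w=e^{|z|^2}-1$ and $|w|^2+e^{|z|^2}=2$ in $\bC^2$ is embeddable at any point.
\end{theorem}

The proofs have two main ingredients. The first is a continuation argument. Since the embedding itself may fail to continue, we continue the algebraic relations between its components and their conjugates. The tools for this are known: Cramer's rule along Segre varieties, as in \cite{Fo89,MZ21}, and the use of jets of Segre varieties as coordinates, as in \cite{W77,BER96}. The second is a bound on the number of such relations, which lets us compare any two algebraic models. Its proof uses Lie derivatives of K\"ahler differentials, a device borrowed from Ax \cite{Ax71}.

\section{Preliminaries}

We begin with the complexification; see \cite{BER99} for details. Let $M$ be of finite type at $q\in M$. Write $Z=(z,w)$ and $\zeta=(\chi,\tau)$ in $\bC^n\times\bC^d$, with $\det\rho_w\neq0$ at $q$. Let $\cM$ be a small connected neighborhood of $(q,\bar q)$ in the complex manifold $\{\rho(Z,\zeta)=0\}$. Both $(Z,\chi)$ and $(\zeta,z)$ are coordinates on $\cM$. Put $X_k=\partial/\partial\chi_k$ in the first system and $Y_k=\partial/\partial z_k$ in the second. By finite type, we may assume that these vector fields and their commutators span $T\cM$ everywhere. A \emph{Segre path} is a path in $\cM$ along which either $Z$ or $\zeta$ is constant. By Chow's theorem, any two points of $\cM$ are joined by a finite succession of Segre paths.

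Next, consider the chains $(Z^0,\zeta^1,Z^1,\dots,\zeta^r,Z^r)$ all of whose \emph{edges} $(Z^{j-1},\zeta^j)$ and $(Z^j,\zeta^j)$ lie in $\cM$. They form a complex manifold, and each edge defines a submersion to $\cM$. Let $\mathcal C$ be the component containing the constant chains $(a,b,a,\dots,b,a)$, $(a,b)\in\cM$. The Segre set criterion for finite type (\cite{BER96}, \cite[\S10.5]{BER99}) states that, for large $r$, the mapping $Z^r$ has generic rank $m$ on the chains near $(q,\bar q,\dots,q)$ with $Z^0=q$. We fix such an $r$. Then
\begin{equation}\label{ends}
(Z^0,Z^r)\colon\mathcal C\to\bC^m\times\bC^m\quad\text{has generic rank }2m.
\end{equation}

For $x\in\cM$, let $E=E_x$ be the field of germs at $x$ of meromorphic functions on $\cM$. Let $K=K_x$ and $L=L_x$ be the subfields of germs that depend only on $Z$ and only on $\zeta$, respectively. Thus $K$ consists of the germs annihilated by all $X_k$, and $L$ of those annihilated by all $Y_k$. When $x=(q,\bar q)$, the involution $(Z,\zeta)\mapsto(\bar\zeta,\bar Z)$ induces a conjugate linear automorphism $f\mapsto\bar f$ of $E$ that interchanges $K$ and $L$.

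All fields below contain $\bC$, and $\td$ denotes transcendence degree over $\bC$ unless another base is indicated. Let $\Omega_E$ be the $E$-vector space of K\"ahler differentials of $E$ over $\bC$, with universal derivation $\delta\colon E\to\Omega_E$. Elements of $E$ are algebraically independent if and only if their images under $\delta$ are linearly independent \cite[Chapter 16]{Ei95}. For a subfield $F\subset E$, we let $[F]$ be the $E$-span of $\delta F$. Then
\[
[F]\cong E\otimes_F\Omega_F,\qquad \dim[F]=\td F.
\]
The derivation $\delta$ must be distinguished from the ordinary differential $d$. The two are related by the $E$-linear mapping $\ev\colon g\,\delta f\mapsto g\,df$ from $\Omega_E$ to the germs of meromorphic $1$-forms on $\cM$. We put $\cN=\ker\ev$. If $\td F<\infty$, then $\dim\ev[F]$ is the generic rank of the mapping given by a transcendence basis of $F$, and we define the \emph{excess}
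\[
\exc F:=\dim([F]\cap\cN)=\td F-\dim\ev[F].
\]
The excess does not increase when we pass to a subfield.

A meromorphic vector field $v$ on $\cM$ acts on $\Omega_E$ by the Lie derivative $\cL_v(g\,\delta f)=(vg)\,\delta f+g\,\delta(vf)$; see \cite{Ax71}. It corresponds under $\ev$ to the usual Lie derivative, and hence preserves $\cN$. A direct computation gives $\cL_{gv}\omega=g\cL_v\omega+(\ev\omega)(v)\,\delta g$, so that
\begin{equation}\label{linear}
\cL_{gv}\omega=g\,\cL_v\omega,\qquad g\in E,\ \omega\in\cN.
\end{equation}

Finally, recall that a \emph{Nash} germ is an analytic germ that is algebraic over the rational functions. Real algebraic submanifolds have Nash defining functions. Derivatives and compositions of Nash germs are Nash, and a common zero set of Nash germs lies in an algebraic set of the same dimension. By the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR98}, a Nash germ $f$ is a component of the solution $y(s)$ of a polynomial system $P(s,y)=0$ with $\det P_y\neq0$ at the base point. Applying $\delta$ to this system, we obtain the chain rule
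\begin{equation}\label{chain}
\delta(f\circ h)=\sum_j\frac{\partial f}{\partial s_j}(h)\,\delta h_j
\end{equation}
for every holomorphic germ $h$ on $\cM$ for which $f\circ h$ is defined.

\section{Some lemmas and proofs of Theorems \ref{Main} and \ref{Equi}}

We start with a standard fact from differential algebra.

\begin{lemma}\label{descent}
Let $V$ be a $K$-vector space, and let the $X_k$ act on $E\otimes_KV$ through the first factor. Every $E$-subspace $S$ that is invariant under the $X_k$ is spanned by $S\cap V$. The same holds with $L$ and $Y_k$ in place of $K$ and $X_k$.
\end{lemma}

\begin{proof}
Fix a basis of $V$. By induction on the size of the support, $S$ is spanned by its nonzero elements of minimal support. Normalize such an element $s$ so that one coefficient is $1$. Then $X_ks\in S$ has smaller support and is therefore zero. Hence the coefficients of $s$ lie in $K$.
\end{proof}

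At a point $x\in\cM$, put
\[
\cN_K=\cN\cap[K],\qquad \cN_L=\cN\cap[L],\qquad \Theta=[K]\cap[L].
\]
The $1$-forms that are combinations both of the $dZ_j$ and of the $d\zeta_j$ form a space $\Lambda$ of dimension $2m-\dim\cM=d$.

\begin{proposition}\label{key}
The spaces $\cN_K$ and $\cN_L$ are invariant under all Lie derivatives, and $\cN_K\cap\cN_L=0$. Consequently, $\ev$ maps $\Theta$ injectively into $\Lambda$, and $\dim\Theta\leq d$.
\end{proposition}

\begin{proof}
The coordinate vector fields of the system $(Z,\chi)$ preserve $K$, so their Lie derivatives preserve $[K]$ and $\cN_K$. By \eqref{linear}, every $\cL_v$ preserves $\cN_K$. The same argument applies to $\cN_L$. Hence $S=\cN_K\cap\cN_L$ is invariant. On $[K]=E\otimes_K\Omega_K$, the operator $\cL_{X_k}$ acts through the first factor. By Lemma \ref{descent}, $S$ is spanned by $S\cap\Omega_K$. Likewise, it is spanned by $S\cap\Omega_L$.

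Let $F$ be the field of meromorphic germs on $\mathcal C$ at the constant chain determined by $x$. Each edge gives an embedding $E\to F$, and hence an injection $\Omega_E\to\Omega_F$. Consider the $F$-span of the image of $S$. By the first paragraph, this span is determined by the restriction of the embedding to $K$, and also by its restriction to $L$. Two consecutive edges share a vertex, so their embeddings agree on $K$ or on $L$. Therefore all edges give the same span $S_F$.

Let $K',K''\subset F$ be the fields of meromorphic germs in $Z^0$ and in $Z^r$. The first edge shows that $S_F$ lies in the span of $\delta K'$, and the last edge shows that it lies in the span of $\delta K''$. By \eqref{ends}, the fields $K'$ and $K''$ are algebraically independent over $\bC$, so these two spans meet only in $0$. Thus $S=0$. The last assertion follows, since $\ev\Theta\subset\Lambda$ and $\Theta\cap\cN=S$.
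\end{proof}

Let $K_0\subset K$ and $L_0\subset L$ be subfields of finite transcendence degree. Since $[K_0L_0]=[K_0]+[L_0]$, Proposition \ref{key} gives
\begin{equation}\label{ineq}
\td K_0L_0\geq\td K_0+\td L_0-d.
\end{equation}
We call $(K_0,L_0)$ a \emph{tight pair} at $x$ if equality holds. This is the case if and only if
\begin{equation}\label{tight}
\dim\Theta=d,\qquad\Theta\subset[K_0],\qquad\Theta\subset[L_0].
\end{equation}
The point of \eqref{tight} is that it imposes separate conditions on $K_0$ and $L_0$.

\begin{lemma}\label{real}
Let $x=(p,\bar p)$, with $p\in M$.
\begin{enumerate}
\item[(a)] If $M$ is embeddable in $\bC^N$ at $p$ by $H$, then $(\bC(H),\bC(\bar H))$ is a tight pair at $x$, and both fields have excess at most $N-m$.
\item[(b)] If $(K_0,L_0)$ is a tight pair at $x$, then so is $(K_0,\bar K_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\rho'$ be a Nash defining function for the model. Then $\rho'(H,\bar H)=0$ in $E$. By \eqref{chain}, the $d$ elements
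\[
\rho'_{j,Z'}(H,\bar H)\cdot\delta H=-\rho'_{j,\zeta'}(H,\bar H)\cdot\delta\bar H
\]
lie in $[\bC(H)]\cap[\bC(\bar H)]$. Their images under $\ev$ are independent, because $\rho'\circ H$ is a defining function for the generic submanifold $M$. Hence the pair is tight. The bound on the excess holds because $H$ has $N$ components and rank $m$.

(b) Conjugation acts on $\Omega_E$ by $g\,\delta f\mapsto\bar g\,\delta\bar f$. It interchanges $[K]$ and $[L]$, and so it preserves $\Theta$. Thus $\Theta\subset[K_0]$ implies $\Theta\subset[\bar K_0]$, and \eqref{tight} applies.
\end{proof}

The next lemma is our substitute for the analytic continuation of the embedding.

\begin{lemma}\label{continue}
Let $x_0$ and $x_1$ be joined by a Segre path $\gamma$, and let $(K_0,L_0)$ be a tight pair at $x_0$. Then there is a tight pair $(K_1,L_1)$ at $x_1$ with $\exc K_1\leq\exc K_0$ and $\exc L_1\leq\exc L_0$.
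\end{lemma}

\begin{proof}
By symmetry, we may assume that $\zeta$ is constant on $\gamma$. Write $E,K$ for $E_{x_0},K_{x_0}$. Let $g=(g_1,\dots,g_l)$ be a transcendence basis of $L_0$. We may replace $L_0$ by $\bC(g)$ and $K_0$ by its algebraic closure in $K$, since this changes neither $[L_0]$ nor $[K_0]$. The $g_j$ depend only on $\zeta$, so they belong to the field $\Mer(W)$ of meromorphic functions on some connected neighborhood $W$ of $\gamma$ in $\cM$. We regard $\Mer(W)$ as a subfield of both $E$ and $E_{x_1}$.

By \eqref{tight}, we have $[K]\cap[L_0]=[K_0]\cap[L_0]=\Theta$, and hence
\begin{equation}\label{free}
\td_KK(g)=\td_{K_0}K_0(g)=l-d.
\end{equation}
Thus $K$ and $K_0(g)$ are free over $K_0$. As $K_0$ is algebraically closed in $K$, the extension $K/K_0$ is regular. A regular extension that is free from another extension is linearly disjoint from it \cite[Chapter VIII, Theorem 4.12]{La02}. So $K$ and $K_0(g)$ are linearly disjoint over $K_0$.

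Let $\mu_1,\dots,\mu_s$ be a minimal set of monomials in $g$ that is linearly dependent over $K$. There is a unique relation
\begin{equation}\label{relation}
f_1\mu_1+\dots+f_s\mu_s=0,\qquad f_j\in K,\quad f_1=1.
\end{equation}
By linear disjointness and uniqueness, $f_j\in K_0$. We claim that also $f_j\in\Mer(W)$. The solutions $y\in E^s$ of the linear system
\[
\sum_jy_j\,X^\beta\mu_j=0,\qquad\beta\in\mathbb N^n,
\]
form a subspace that contains $f=(f_1,\dots,f_s)$ and is invariant under the $X_k$. By Lemma \ref{descent}, it is spanned by vectors in $K^s$, so it is the line through $f$. The system has coefficients in $\Mer(W)$, and the claim follows from Cramer's rule. The identities $X_kf_j=0$ persist on $W$. Hence the germs of the $f_j$ at $x_1$ lie in $K_{x_1}$.

Let $K_1\subset K_0\cap\Mer(W)$ be the field generated by the coefficients of all relations \eqref{relation}. These relations span the ideal of polynomials over $K$ that vanish on $g$. This ideal is therefore defined over $K_1$, and \eqref{free} gives $\td_{K_1}K_1(g)=l-d$. Transcendence degrees and generic ranks of subfields of $\Mer(W)$ are the same at $x_0$ and at $x_1$. Hence $K_1$ and $L_1=\bC(g)$ form a tight pair at $x_1$. The bounds on the excess follow from $K_1\subset K_0$.
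\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Call $p\in M$ \emph{good} if there is a tight pair at $(p,\bar p)$ in which both fields have excess at most $N-m$. By Lemma \ref{real}(a), there is a good point. Any two points of a local complexification $\cM$ are joined by finitely many Segre paths. By Lemma \ref{continue}, the set of good points is therefore open and closed in $M$. Hence every point is good.

Fix $q\in M$ and such a pair $(K_0,L_0)$ at $(q,\bar q)$. Take a transcendence basis of $K_0$, and append $m-\dim\ev[K_0]$ of the coordinate functions $Z_j$ so as to raise its generic rank to $m$. We obtain a germ of a meromorphic mapping $h=(h_1,\dots,h_k)$ at $q$, with algebraically independent components and with $k=m+\exc K_0\leq N$. By Lemma \ref{real}(b) and \eqref{tight}, the pair $(\bC(h),\bC(\bar h))$ is tight.

The polynomials $P(Z',\zeta')$ with $P(h,\bar h)=0$ in $E$ thus form a prime ideal of height $d$. It is invariant under conjugation, so it is spanned by polynomials for which $P(Z',\bar Z')$ is real. Its variety is generically smooth. Hence we may choose such real polynomials $P_1,\dots,P_d$ in the ideal whose full gradients at $(h,\bar h)$ are independent over $E$. Put
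\[
\theta_j=P_{j,Z'}(h,\bar h)\cdot\delta h=-P_{j,\zeta'}(h,\bar h)\cdot\delta\bar h\in\Theta.
\]
The $\delta h_i$ are independent, and so are the $\delta\bar h_i$. A linear relation between the $\theta_j$ would therefore be a relation between the gradients. So the $\theta_j$ are independent. By Proposition \ref{key}, so are the forms $\ev\theta_j=P_{j,Z'}(h,\bar h)\cdot dh$.

A nonzero holomorphic germ on $\cM$ at $(q,\bar q)$ cannot vanish identically on the maximally totally real submanifold $\{(Z,\bar Z)\colon Z\in M\}$. Hence there is a proper real analytic subset of $M$ near $q$ outside which $h$ is holomorphic, $h$ has rank $m$, and the forms $\partial\big(P_j(h,\bar h)\big)$ are independent. At any point outside this subset, the equations $P_1=\dots=P_d=0$ define a generic submanifold $M'\subset\bC^k$ near the image point, and $h$ embeds $M$ transversally into $M'$. Replacing $M'$ by $M'\times\bC^{N-k}$, we see that $M$ is embeddable in $\bC^N$ there. Finally, the exceptional set is closed because embeddability is an open condition.
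\end{proof}

We turn to the equidimensional case. Suppose that $M$ is finitely nondegenerate at $q$. After shrinking $\cM$, the vectors \eqref{fnd} span $\bC^m$ at every point of $\cM$, and so do the vectors $Y^\beta\rho_{j,\zeta}$. By the Leibniz rule, these conditions do not depend on the defining function or on the frames $X$ and $Y$. Call $x=(a,b)\in\cM$ an \emph{algebraic point} if there are holomorphic coordinate systems $\varphi(Z)$ at $a$ and $\psi(\zeta)$ at $b$ such that $(\bC(\varphi),\bC(\psi))$ is tight. Equivalently, $\td\bC(\varphi,\psi)\leq2m-d$ in $E_x$.

\begin{lemma}\label{coordinates}
In this situation, if $x_0$ is an algebraic point and is joined to $x_1$ by a Segre path $\gamma$, then $x_1$ is an algebraic point.
\end{lemma}

\begin{proof}
We may assume that $\zeta=b$ on $\gamma$, and write $x_i=(a_i,b)$. Let $\varphi,\psi$ be as in the definition at $x_0$. After an affine change, $\psi(b)=0$ and $d\psi(b)$ is the identity. Write $\psi=(\chi',\tau')$. Then $\det\rho_{\tau'}\neq0$ along $\gamma$. By the implicit function theorem, a connected neighborhood $W$ of $\gamma$ in $\cM$ is a graph
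\[
\tau'=\Phi(Z,\chi')=\sum_\beta\Phi_\beta(Z)(\chi')^\beta,
\]
where the $\Phi_\beta$ are holomorphic in a common neighborhood of the path traced by $Z$. For the defining function $\tau'-\Phi$ and the frame $\partial/\partial\chi'$, the vectors \eqref{fnd} at $x_1$ are nonzero multiples of the gradients at $a_1$ of the components of the $\Phi_\beta$. We may therefore choose $m$ of these components that form a coordinate system $\varphi'$ at $a_1$.

At $x_0$, the $2m-d$ functions $(\varphi,\chi')$ are coordinates on $\cM$, so they form a transcendence basis of $\bC(\varphi,\psi)$. Hence $\Phi$ is a Nash function of $(\varphi,\chi')$ there, and each $\Phi_\beta$ is a Nash function of $\varphi$. It follows that $\td\bC(\varphi',\psi)\leq2m-d$ at $x_0$. Since $\varphi'$ and $\psi$ are holomorphic on $W$, the same inequality holds at $x_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Equi}]
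Let $M$ be finitely nondegenerate at $q$, and choose $\cM$ as above. By Theorem \ref{Main} with $N=m$, there is a point $p$ with $(p,\bar p)\in\cM$ at which $M$ is algebraizable. By Lemma \ref{real}(a), $(p,\bar p)$ is an algebraic point. We join it to $(q,\bar q)$ by Segre paths and apply Lemma \ref{coordinates}. This gives a tight pair $(\bC(\varphi),\bC(\psi))$ at $(q,\bar q)$, where $\varphi$ is a coordinate system at $q$. By Lemma \ref{real}(b), $\td\bC(\varphi,\bar\varphi)=2m-d$. So the complexification of the germ $\varphi(M)$ lies in an algebraic variety of the same dimension, and $\varphi(M)$ is real algebraic.
\end{proof}

\section{Proofs of Theorems \ref{Counter} and \ref{HJY}; the examples}

In this section $d=1$. We first show that one algebraic model with Zariski dense image controls all others. A degeneracy of that model then obstructs every embedding.

\begin{proposition}\label{factor}
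Let $M\subset\bC^m$ be a real analytic hypersurface of finite type at $p$. Let $G\colon(\bC^m,p)\to\bC^k$ be a holomorphic germ with algebraically independent components, and $R$ a real polynomial such that $R\circ G=0$ on $M$ and $dR\neq0$ at $G(p)$. Suppose that a holomorphic germ $H\colon(\bC^m,p)\to\bC^N$ sends $M$ into a real algebraic hypersurface with Nash defining function $F$. Then there is a proper complex analytic subset $S$ of a neighborhood of $p$ with the following property. For each $q\in M\setminus S$ near $p$, there are a holomorphic germ $t\colon(\bC^m,q)\to\bC^l$, $l\geq0$, and germs $A$ and $u$ at $(G(q),t(q))\in\bC^{k+l}$, holomorphic and real analytic respectively, such that
\begin{equation}\label{factoreq}
H=A\circ(G,t),\qquad F\circ A=u\,R.
\end{equation}
Here $R$ is regarded as a function on $\bC^{k+l}$ independent of the last $l$ variables.
\end{proposition}

\begin{proof}
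Choose $t$ among the components of $H$ so that $(G,t)$ is a transcendence basis of $\bC(G,H)$. Each $H_i$ satisfies a polynomial equation $P_i(G,t,H_i)=0$ of minimal positive degree in the last variable $y$. The functions $(\partial P_i/\partial y)(G,t,H_i)$ do not vanish identically, and we let $S$ be the union of their zero sets. For $q\notin S$, the implicit function theorem gives a Nash germ $A$ with $H=A\circ(G,t)$ near $q$.

Now complexify. The Nash germs $R$ and $F\circ A$ on $\bC^{2(k+l)}$ both vanish on the image of $(\cM,(q,\bar q))$ under $(G,t,\bar G,\bar t)$. If $F\circ A$ did not vanish on the smooth hypersurface $\{R=0\}$, this image would lie in an algebraic set of codimension two. We would then have $\td\bC(G,t,\bar G,\bar t)\leq2(k+l)-2$, contrary to \eqref{ineq}. Hence $R$ divides $F\circ A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
The quotient $\im e^{z_1}/\im z_1$ is real analytic on $\bC$. For small $\epsilon$, both hypersurfaces are $C^2$-small perturbations of the unit sphere, so they are compact and strictly convex. Let $\rho_1$ and $\rho_2$ be the left sides of their equations minus $1$. The embedding $G(Z)=(Z,e^{z_1})$ has algebraically independent components. We denote the coordinates in its target by $(Z,s)$.

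(a) The polynomial
\[
R_1=(\im z_1)(|Z|^2-1)+\epsilon\im s
\]
has nowhere vanishing differential, and $R_1\circ G=(\im z_1)\rho_1$. So $G$ embeds $M_1$ transversally into $\{R_1=0\}$ wherever $\im z_1\neq0$.

The remaining set $\Sigma=M_1\cap\{\im z_1=0\}$ is a nonempty submanifold of real dimension $2m-2$. No open piece of $\Sigma$ lies in a proper complex analytic set, for otherwise $M_1$ would contain a complex hypersurface. Suppose that $H$ embeds $M_1$ transversally into a real algebraic hypersurface $\{F=0\}$ near some $p\in\Sigma$. We apply Proposition \ref{factor} and choose $q\in\Sigma\setminus S$ close to $p$. By \eqref{factoreq},
\[
F\circ H=(u\circ(G,t))\,(\im z_1)\,\rho_1
\]
near $q$. The last two factors vanish at $q$, so $d(F\circ H)=0$ at $q$. This contradicts transversality.

(b) The polynomial
\[
R_2=|Z|^2-1+\epsilon(4|s|^2-|s|^4)
\]
satisfies $R_2\circ G=\rho_2$, so $G$ embeds $M_2$ transversally into $\{R_2=0\}$ at every point. The complex Hessian of $R_2$ is diagonal, with entries $1,\dots,1$ and $4\epsilon(1-|s|^2)$. It is positive definite when $|s|<1$, which proves the first assertion.

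Now let $q\in M_2$ with $\re z_1>1/2$, so that $|s|^2>e$ at $G(q)$. The Levi form of $R_2$ at $G(q)$ is positive on the nonzero complex tangent vectors with vanishing $s$-component, and such vectors exist since $m\geq2$. On the complex tangent vector $(-R_{2,s}Z/|Z|^2,1)$, it takes the value
\[
\frac{|R_{2,s}|^2}{|Z|^2}+4\epsilon(1-|s|^2)\leq C\epsilon^2-4\epsilon(e-1),
\]
where $C$ is independent of $q$ and $\epsilon$. For small $\epsilon$, the Levi form is thus indefinite.

Suppose that a nonconstant $H$ sends a piece of $M_2\cap\{\re z_1>1/2\}$ into a strictly pseudoconvex, real algebraic hypersurface $\{F=0\}$. A nonconstant holomorphic mapping of a minimal hypersurface into a strictly pseudoconvex one is transversal, by the Hopf lemma \cite[Lemma 3.1]{ES12}. Choose $q$ in this piece so that \eqref{factoreq} holds. Then $F\circ H=(u\circ(G,t))\rho_2$, so $u\neq0$ at $(G(q),t(q))$. The identity $F\circ A=uR_2$ now shows that the Levi form of $\{R_2=0\}\times\bC^l$ at this point is a nonzero real multiple of the pullback under $A$ of the Levi form of $\{F=0\}$. It is therefore semidefinite, which is a contradiction.
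\end{proof}

\begin{proof}[Proof of Theorem \ref{HJY}]
We study the first hypersurface at the origin. We study the second at $(0,1)$, after substituting $e^{iw/2}$ for $w$. In both cases the complexification near the origin is
\[
w-\tau=2if(z\chi),
\]
where $f(s)=e^s-1$ or $f(s)=-\log(2-e^s)$. Note that $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$. The function $U=e^{z\chi}$ lies in the field $KL$, since it equals $1+(w-\tau)/2i$ in the first case and $2-e^{iw/2}e^{-i\tau/2}$ in the second. Hence
\[
\omega=\frac{\delta U}{U}-\delta(z\chi)\in\cN\cap([K]+[L]).
\]
For every vector field $v$, we have $\cL_v\omega=\delta\big(vU/U-v(z\chi)\big)=0$.

Suppose that the hypersurface is embeddable at some point. By the first paragraph of the proof of Theorem \ref{Main}, there is a tight pair at the origin, so $\ev\Theta=\Lambda$ there. Write $\omega=\alpha+\beta$ with $\alpha\in[K]$ and $\beta\in[L]$. Then $\ev\alpha=-\ev\beta\in\Lambda$. After moving an element of $\Theta$ from one summand to the other, we may assume that $\alpha\in\cN_K$ and $\beta\in\cN_L$. By Proposition \ref{key}, $\cL_v\alpha=-\cL_v\beta\in\cN_K\cap\cN_L=0$. Taking $v=X_1$ and $v=Y_1$, we conclude that
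\begin{equation}\label{split}
\omega=\alpha+\beta,\qquad\alpha\in\Omega_K,\quad\beta\in\Omega_L.
\end{equation}
Since K\"ahler differentials commute with direct limits, this identity already holds over the field of meromorphic functions on a small neighborhood of the origin in $\cM$.

We shall sum \eqref{split} around closed chains with six edges. With indices taken modulo $3$, put
\[
\Psi=\sum_{j=1}^3\big(f(z_j\chi_j)-f(z_{j+1}\chi_j)\big),\qquad T=\sum_{j=1}^3(z_j-z_{j+1})\chi_j.
\]
Fix small numbers $c_1,c_2,c_3$ with distinct squares. At the point $z_j=c_j$, $\chi_j=0$, we have $\Psi=0$ and $\partial\Psi/\partial\chi_j=c_j-c_{j+1}\neq0$ for each $j$. Let $\mathcal H$ be the germ at this point of the manifold $\{\Psi=0\}$, with an additional free variable $w_1$ near $0$. On $\mathcal H$, define
\[
\tau_j=w_j-2if(z_j\chi_j),\qquad w_{j+1}=\tau_j+2if(z_{j+1}\chi_j).
\]
This is consistent because $\Psi=0$. With $Z_j=(z_j,w_j)$ and $\zeta_j=(\chi_j,\tau_j)$, the edges $(Z_j,\zeta_j)$ and $(Z_{j+1},\zeta_j)$ map $\mathcal H$ into $\cM$. Each of them is a submersion, since $\Psi=0$ can be solved for any one of the $\chi_j$.

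Pull back \eqref{split} by the six edges and form the alternating sum. The terms coming from $\alpha$ and $\beta$ cancel, and we are left with $e^{-T}\delta(e^T)-\delta T=0$. So $T$ and $e^T$ are algebraically dependent on $\mathcal H$. This forces $T$ to be constant, and hence $T=0$ on $\mathcal H$. Now fix $z_j=c_j$. The smooth surface $\{\Psi=0\}$ in the $\chi$-space $\bC^3$ then coincides near $0$ with the plane $\{T=0\}$. The quadratic part of $\Psi$, namely
\[
\frac{f''(0)}{2}\sum_{j=1}^3(c_j^2-c_{j+1}^2)\chi_j^2,
\]
must vanish on this plane. That is impossible for a nondegenerate quadratic form on $\bC^3$.
\end{proof}

\section{Concluding Remarks}\label{Remarks}

Finite nondegeneracy cannot be dropped from Theorem \ref{Equi}. Consider the hypersurface $M\subset\bC^2$ given near the origin by
\[
\im w=|z^2-e^w+1|^2.
\]
It is the preimage of $\{\im w=|z|^2\}$ under the finite mapping $G(z,w)=(z^2-e^w+1,w)$. Hence it is of finite type, and it is algebraizable wherever $z\neq0$. Suppose that it were algebraic in coordinates $\varphi$ at the origin. By Webster's theorem that local biholomorphisms between Levi nondegenerate algebraic hypersurfaces are algebraic \cite{W77}, applied at a nearby point, $G\circ\varphi^{-1}$ would be a Nash mapping. Its critical values would then lie on an algebraic curve. They form, however, a piece of the transcendental curve $\{(1-e^w,w)\}$.

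The exceptional set in Theorem \ref{Counter}(a) is a real analytic hypersurface of $M_1$, so it is as large as Theorem \ref{Main} permits. In general, we have only shown that the exceptional set is locally \emph{contained} in a proper real analytic subset. We leave the following question open.

\begin{question}
Let $M$ be a connected, strictly pseudoconvex, real analytic hypersurface that is embeddable at some point. Is the set of points at which $M$ is not embeddable always a real analytic subset of $M$?
\end{question}

\end{document}
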